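# A short proof of the optimal bounds for $\mathcal A_k$ closeness testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the theorem of Diakonikolas, Kane and Nikishkin on testing closeness of histograms and, more generally, closeness in $\mathcal A_k$ distance on $[n]$. Our tester thresholds a single statistic. Its analysis also removes the extra logarithmic factors from the known upper bound, so the $\mathcal A_k$ sample complexity is determined up to a constant. We then derive both of their lower bounds from one construction based on an orthonormal basis.

## 1. Introduction

For distributions $p,q$ on $[n]$, let
$$\|p-q\|_{\mathcal A_k}=\max_{\mathcal I}\sum_{I\in\mathcal I}|p(I)-q(I)|,$$
where $\mathcal I$ ranges over partitions of $[n]$ into at most $k$ intervals. Call $p,q$ *far* if $\|p-q\|_{\mathcal A_k}\ge\epsilon$. A *tester* draws samples from $p$ and $q$. With probability at least $2/3$, it must accept if $p=q$ and reject if they are far.

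A *$k$-histogram* is a distribution that is constant on each of at most $k$ intervals partitioning $[n]$. Two $k$-histograms satisfy $\|p-q\|_1=\|p-q\|_{\mathcal A_{2k}}$, so an $\mathcal A_{2k}$ tester tests them in $\ell_1$ distance.

Throughout, implied constants are absolute, and
$$L=\log_2(2+n/k),\qquad M_\alpha=\min\left\{\frac{k^{4/5}}{\epsilon^{6/5}},\ \frac{k^{2/3}L^{\alpha}}{\epsilon^{4/3}}\right\}.$$

### Previous results

For $n=k$, the sample complexity is $\Theta(k^{2/3}/\epsilon^{4/3}+\sqrt k/\epsilon^2)$ [CDVV]. For unrestricted $n$, it is $\Theta(k^{4/5}/\epsilon^{6/5}+\sqrt k/\epsilon^2)$ [DKN15b].

To my knowledge, the best bounds for general $n$, and the only proofs of them, are those of Diakonikolas, Kane and Nikishkin [DKN17]. Their main theorem (Theorem 1.1) gives a tester using
$$O\left(\max\left\{\min\left\{\frac{k^{4/5}}{\epsilon^{6/5}},\frac{k^{2/3}L^{4/3}\log(2+k)}{\epsilon^{4/3}}\right\},\ \frac{\sqrt k\,\log^2k\,\log\log k}{\epsilon^2}\right\}\right)$$
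samples. Their Theorem 1.2 gives the lower bound $\Omega(M_{4/3})$ in general, and $\Omega(M_{1/3})$ for $O(k+M_{1/3})$-histograms.

### What is new

**Theorem 1.** For all $n,k\ge1$ and $0<\epsilon\le1$, there is a tester using $O(M_{4/3}+\sqrt k/\epsilon^2)$ samples.

**Theorem 2.** Let $2\le k\le n$, $0<\epsilon\le 1/12$ and $0\le\alpha\le4/3$. Every tester needs $\Omega(M_\alpha+\sqrt k/\epsilon^2)$ samples. If $\alpha\le2/3$, this holds even when $p$ and $q$ are promised to be $O(k+M_\alpha)$-histograms.

Theorem 1 implies the main theorem of [DKN17] and removes the factors $\log(2+k)$ and $\log^2k\log\log k$. Theorem 2 implies both of their lower bounds and raises the histogram exponent from $1/3$ to $2/3$. Together they show that the $\mathcal A_k$ sample complexity is $\Theta(M_{4/3}+\sqrt k/\epsilon^2)$. We do not claim matching bounds under the histogram promise.

The main contribution is the simpler proof. The upper bound in [DKN17] uses split distributions [DK], an $\ell_2$ tester [CDVV], two testers for sparse discrepancies, and two merging procedures with probability amplification at each level. It also calls the tester of [DKN15b], whose analysis studies a runs statistic through a differential equation and needs a further argument for small $\epsilon$.

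Section 2 replaces all of this, including the upper bound of [DKN15b], by one statistic and three short lemmas. Two ideas make this possible.

* We cut the domain at sample points, and from that partition we both merge and bisect. The estimation errors at the merged levels form a geometric series.
* We estimate $\ell_2$ norms, rather than their squares, in mean absolute error. The errors then add by linearity of expectation, with no amplification or union bound over levels.

Section 3 replaces the two constructions and coupling arguments in the lower bounds of [DKN17] by one orthogonality identity. Sections 2 and 3 are independent, and neither relies on a result from the testing literature.

### Borrowed ideas

Collision estimates of $\ell_2$ distance are standard [BFRSW, CDVV]. Testing on partitions at many scales comes from [DKN15a, DKN17]. Lemma 4 is the classical dyadic argument behind the Rademacher–Menshov inequality, and parallels the merging lemma of [DKN17]. Using samples to break up heavy regions or to capture discrepancy appears in [DKN15b, DK, DKL].

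The layout of the lower bound, with light signal blocks hidden among two kinds of heavy blocks, follows [DKN17]. The cosecant matrix in Lemma 6 is a finite Hilbert transform. Such matrices are classical in the study of triangular truncation [KP, Mat].

## 2. Proof of Theorem 1

Subtract an independent uniform element of $[0,1)$ from each sample. Then $p,q$ become atomless distributions on $(0,n]$, and the set $\{a+1,\dots,b\}$ becomes $(a,b]$. All intervals in this section are open on the left and closed on the right. The intervals of a partition are its *cells*. Their endpoints, including $0$ and $n$, are its *cuts*.

Put $\mu=(p+q)/2$ and $\delta=(p-q)/2$, so that $|\delta(I)|\le\mu(I)$. A *labelled sample* $(X,Y)$ consists of a fair sign $Y$ and a point $X$, drawn from $p$ if $Y=1$ and from $q$ otherwise. Thus
$$\Pr[X\in I]=\mu(I),\qquad \mathbb E[Y\mathbf 1_{X\in I}]=\delta(I).$$
For a partition $\mathcal P$ and a signed measure $\nu$, write $\|\nu\|_{\mathcal P}=(\sum_{I\in\mathcal P}\nu(I)^2)^{1/2}$.

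### 2.1 Estimating a norm

Given $m\ge2$ labelled samples, let $h_{ij}=Y_iY_j$ if $X_i$ and $X_j$ lie in the same cell of $\mathcal P$, and let $h_{ij}=0$ otherwise. Define
$$Z=\binom m2^{-1}\sum_{i<j}h_{ij},\qquad D(\mathcal P)=\sqrt{\max(Z,0)}.$$

**Lemma 3.** For every fixed partition $\mathcal P$,
$$\mathbb E\,\bigl|D(\mathcal P)-\|\delta\|_{\mathcal P}\bigr|\le3\sqrt{\|\mu\|_{\mathcal P}/m}.$$

*Proof.* Write $D=D(\mathcal P)$, $d=\|\delta\|_{\mathcal P}$, $b=\|\mu\|_{\mathcal P}$ and $v=b/m$. We have
$$\mathbb Eh_{12}=d^2,\qquad \mathbb Eh_{12}^2=b^2,\qquad \mathbb Eh_{12}h_{13}=\sum_I\mu(I)\delta(I)^2\le bd^2.$$
Terms with disjoint index pairs are independent, so
$$\mathbb E(Z-d^2)^2\le\binom m2^{-1}\bigl(b^2+2(m-2)bd^2\bigr)\le4v(v+d^2).$$
If $d^2\le v$, use $(D-d)^2\le|Z-d^2|$. Otherwise use $(D-d)^2\le(Z-d^2)^2/d^2$. In both cases $\mathbb E(D-d)^2\le8v$. ∎

### 2.2 The tester

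The parameters are integers $m\ge12$ and $\ell\ge0$ and a weight $w\ge0$. They are chosen in §2.4.

1. **Cut.** Draw $N\sim\mathrm{Poisson}(m)$ *pilot points* from $\mu$. Let $\mathcal P_0$ be the partition cut at these points and at the multiples of $n/k$.
2. **Merge.** Let $r\ge0$ be the least integer with $2^rk\ge2m$. For $j=1,\dots,r$, form $\mathcal P_j$ by merging the cells of $\mathcal P_{j-1}$ in consecutive pairs. One cell may be left unpaired.
3. **Bisect.** For $j=-1,\dots,-\ell$, form $\mathcal P_j$ from $\mathcal P_{j+1}$ by cutting each cell that has integers in its interior at the lower median of those integers.
4. **Test.** Draw $m$ fresh labelled samples and use them to compute every $D_j=D(\mathcal P_j)$. Reject if and only if
$$T:=wD_0+\sum_{j=-\ell}^rD_j\ \ge\ \gamma:=\frac{\epsilon}{8\sqrt{2k}}.$$

By Chebyshev's inequality, $\Pr[N>2m]\le1/m$. We count this event as a failure, so the tester may abort on it and never draw more than $3m$ samples. Expectations below refer to the procedure without aborting.

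Let $d_j=\|\delta\|_{\mathcal P_j}$. The statistic $T$ estimates
$$S:=wd_0+\sum_{j=-\ell}^rd_j.$$
We first bound the estimation error. The pilot points form a Poisson process of intensity $m\mu$, which misses a set of mass $s$ with probability $e^{-ms}$. Fix a point $x$, and let $G$ be the $\mu$-mass between $x$ and the nearest cut of $\mathcal P_0$ on a given side. Then $\Pr[G>s]\le e^{-ms}$, so
$$\mathbb EG\le1/m,\qquad \mathbb EG^4\le24/m^4.\tag{1}$$

The cell containing $x$ therefore has expected mass at most $2/m$. Averaging over $x\sim\mu$ gives $\mathbb E\|\mu\|_{\mathcal P_0}^2\le2/m$. Bisecting does not increase $\|\mu\|_{\mathcal P}^2$, and merging in pairs at most doubles it. Lemma 3, applied conditionally on the pilot points, and Jensen's inequality give
$$\mathbb E|D_j-d_j|\le4\cdot2^{\max(j,0)/4}\,m^{-3/4}.$$
Summing, and using $2^r\le\max(1,4m/k)$, we obtain
$$\mathbb E|T-S|=O\left(k^{-1/4}m^{-1/2}+(1+\ell+w)\,m^{-3/4}\right).\tag{2}$$

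### 2.3 Far distributions make $S$ large

Let $A_j$ be the maximum of $\sum_I|\delta(I)|$ over families of at most $k$ disjoint intervals whose endpoints are cuts of $\mathcal P_j$.

**Lemma 4.** If $N\le2m$, then $A_{-\ell}\le\sqrt{2k}\,\sum_{j=-\ell}^rd_j$.

*Proof.* Take a family attaining $A_j$, where $j<r$. Removing at most one $\mathcal P_j$-cell from each end of each interval leaves a possibly empty union of $\mathcal P_{j+1}$-cells. At most $2k$ cells are removed, and they are distinct. By Cauchy–Schwarz, $A_j\le A_{j+1}+\sqrt{2k}\,d_j$.

Finally, $\mathcal P_r$ has at most $\lceil(2m+k)/2^r\rceil\le2k$ cells, so $A_r\le\sqrt{2k}\,d_r$. ∎

This already suffices for the bound involving $L$. For the bound independent of $n$, we show that extra weight on $d_0$ can replace bisection. Set
$$\tau=\frac1{\lceil16k/\epsilon\rceil},\qquad\theta=1-e^{-m\tau}.$$

**Lemma 5.** If $p,q$ are far, there is a random variable $\rho\ge0$ with $\mathbb E\rho\le3m^{-3/4}$ such that, almost surely,
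$$A_0+2\sqrt{k/\theta}\,(d_0+\rho)\ge\epsilon/4.$$

*Proof.* For the analysis only, divide $(0,n]$ into $1/\tau$ fixed intervals of $\mu$-mass $\tau$, called *slots*. Almost surely no pilot point is an endpoint of a slot. For a slot $J$, let $x_J$ be its right endpoint, and let $x_J^+$ be the first cut of $\mathcal P_0$ at or after $x_J$. Put
$$\xi_J=\max\{|\delta((x_J,x_J^+])|-\tau,\ 0\}.$$

*Rounding to cuts.* Since $p,q$ are far, some partition into at most $k$ intervals has $\sum_I|\delta(I)|\ge\epsilon/2$. Moving an endpoint across an interval $K$ changes this sum by at most $2|\delta(K)|$.

First move each nonzero endpoint to the right end $x_J$ of its slot, and delete repetitions. This costs at most $2k\tau$. Then move each resulting endpoint $x_J$ to $x_J^+$, at a cost of at most $2(\tau+\xi_J)$ each. Both steps weakly preserve the order of the endpoints. Since $4k\tau\le\epsilon/4$, Cauchy–Schwarz gives
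$$A_0\ge\epsilon/4-2\sqrt k\,\Bigl(\sum_J\xi_J^2\Bigr)^{1/2}.\tag{3}$$

*Bounding the loss by $d_0$.* Let $H_J$ indicate that $J$ contains a pilot point, so that $\mathbb EH_J=\theta$. If $H_J=1$, the cell of $\mathcal P_0$ ending at $x_J^+$ begins inside $J$. Its $\delta$-mass therefore has absolute value at least $\xi_J$. Different slots give different cells, because the left endpoints differ. Hence
$$d_0^2\ge\sum_JH_J\xi_J^2=\theta\sum_J\xi_J^2+R,\qquad\text{where } R=\sum_J(H_J-\theta)\xi_J^2.\tag{4}$$

The pilot points to the right of $J$ determine $\xi_J$ and all terms of $R$ from later slots, and $H_J$ is independent of these points. So the terms of $R$ are orthogonal. By (1) and $\theta\le m\tau$,
$$\mathbb ER^2\le\sum_J\theta\,\mathbb E\xi_J^4\le\frac1\tau\cdot m\tau\cdot\frac{24}{m^4}=\frac{24}{m^3}.$$
Take $\rho=|R|^{1/2}$, so that $\mathbb E\rho\le(\mathbb ER^2)^{1/4}\le3m^{-3/4}$. By (4), $(\sum_J\xi_J^2)^{1/2}\le(d_0+\rho)/\sqrt\theta$. Substitute this into (3). ∎

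### 2.4 Choosing the parameters

Let $C$ be a large constant. Use whichever of the following two settings has the smaller $m$, so that $m=O(M_{4/3}+\sqrt k/\epsilon^2)$.

| Setting | $m$ | $\ell$ | $w$ |
|---|---|---|---|
| (a) | $\lceil C(\sqrt k/\epsilon^2+k^{2/3}L^{4/3}/\epsilon^{4/3})\rceil$ | $\lceil L\rceil$ | $0$ |
| (b) | $\lceil C(\sqrt k/\epsilon^2+k^{4/5}/\epsilon^{6/5})\rceil$ | $0$ | $\sqrt{2/\theta}$ |

If $p=q$, then $S=0$, and we put $\rho=0$. If $p,q$ are far and $N\le2m$, we claim that
$$S+w\rho\ge2\gamma.\tag{5}$$
In setting (b), this is Lemmas 4 and 5 combined. In setting (a), each cell of $\mathcal P_0$ has at most $n/k+1<2^\ell$ interior integers, and each bisection at least halves this number. Thus every integer is a cut of $\mathcal P_{-\ell}$. This gives $A_{-\ell}\ge\epsilon/2$, and Lemma 4 yields (5).

Consequently the tester is correct whenever $N\le2m$ and $|T-S|+w\rho<\gamma$. By (2) and Lemma 5,
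$$\frac{\mathbb E\bigl[|T-S|+w\rho\bigr]}{\gamma}=O\left(\frac{k^{1/4}}{\epsilon\, m^{1/2}}+\frac{(1+\ell+w)\sqrt k}{\epsilon\, m^{3/4}}\right).\tag{6}$$
The first term is at most $C^{-1/2}$. In setting (a), the second is $O(C^{-3/4})$. In setting (b), the inequality $1/\theta\le1+1/(m\tau)$ gives $w=O(1+\sqrt{k/(\epsilon m)})$, so the second term is
$$O\left(\Bigl(\frac{k^{2/3}\epsilon^{-4/3}}m\Bigr)^{3/4}+\Bigl(\frac{k^{4/5}\epsilon^{-6/5}}m\Bigr)^{5/4}\right)=O(C^{-3/4}).$$
Here we used $k^{2/3}\epsilon^{-4/3}\le(k^{4/5}\epsilon^{-6/5})^{5/6}(k^{1/2}\epsilon^{-2})^{1/6}\le m/C$.

For large $C$, the ratio in (6) is therefore at most $1/4$. By Markov's inequality, the tester fails with probability at most $1/4+1/m\le1/3$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

For probability mass functions $f_0,f_1$, let $\chi^2(f_1\|f_0)=\sum_z(f_1(z)-f_0(z))^2/f_0(z)$. We use two standard facts: total variation distance is at most $\frac12\sqrt{\chi^2}$, and $1+\chi^2$ is multiplicative over independent products.

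### 3.1 Two orthonormal bases

For an orthonormal basis $U$ of $\mathbb R^W$, put
$$\Gamma=\frac1W\sum_{u\in U}\|u\|_1^2.$$
Say that a vector *changes sign at most once* if $[W]$ splits into two possibly empty intervals, with the vector nonnegative on one and nonpositive on the other.

**Lemma 6.** Let $W=2^h$ with $h\ge0$. There are orthonormal bases of $\mathbb R^W$, all of whose vectors change sign at most once, with each of the following properties:

1. $\Gamma=h+1$, and every vector has at most four constant pieces.
2. $\Gamma\ge\pi^{-2}\ln^2(2W+1)$.

*Proof.* For the first, take the Haar basis. It contains the constant unit vector. For each dyadic interval $I$ with $|I|\ge2$, it also contains the vector equal to $|I|^{-1/2}$ on the left half of $I$, to $-|I|^{-1/2}$ on the right half, and to zero elsewhere. The constant vector contributes $W$ to $\sum_u\|u\|_1^2$, and so does each of the $h$ levels.

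For the second, take
$$u_a(x)=\frac1{W\sin(\pi(x-a+\frac12)/W)},\qquad a,x\in[W].$$
This is negative for $x<a$ and positive for $x\ge a$. To check orthonormality, consider the unit vectors $v_y=W^{-1/2}(e^{\pi i(2j+1)y/W})_{j=0}^{W-1}$. Summing a geometric series gives
$$\langle v_y,v_{y'}\rangle=\frac{e^{2\pi i(y-y')}-1}{2iW\sin(\pi(y-y')/W)}\qquad(0<|y-y'|<W).$$
So $(v_x)_{x\in[W]}$ and $(v_{a-1/2})_{a\in[W]}$ are orthonormal bases of $\mathbb C^W$. The matrix with entries $\langle v_x,v_{a-1/2}\rangle=iu_a(x)$ is therefore unitary. Finally, by periodicity of $|\sin|$,
$$\|u_a\|_1=\sum_{j=0}^{W-1}\frac1{W\sin(\pi(j+\frac12)/W)}\ge\frac1\pi\sum_{j=0}^{W-1}\frac1{j+\frac12}\ge\frac{\ln(2W+1)}\pi.\qquad∎$$

Given either basis, choose $u\in U$ with probability $\|u\|_1^2/(W\Gamma)$, and set $g=\pm u/\|u\|_1$ with an independent fair sign. Then $\|g\|_1=1$, and orthonormality gives
$$\mathbb E[g(x)g(x')]=\frac1{W\Gamma}\sum_{u\in U}u(x)u(x')=\frac{\mathbf 1_{x=x'}}{W\Gamma}.\tag{7}$$

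### 3.2 One block

Fix positive integers $\kappa,t$ and a number $0<\lambda\le1$, and let $B=\kappa+2t$. Under hypothesis $\beta\in\{0,1\}$, a *block* is a random measure $\nu$ on $[W]\times\{\pm1\}$ of one of three types.

| Type | Probability | $\nu(x,y)$ | Total mass |
|---|---|---|---|
| atom | $t/B$ | $\frac12\mathbf 1_{x=x_0}$, with $x_0$ uniform in $[W]$ | $1$ |
| decoy | $t/B$ | $\frac12\lvert g(x)\rvert$ | $1$ |
| signal | $\kappa/B$ | $\frac\lambda2(\lvert g(x)\rvert+\beta y\,g(x))$ | $\lambda$ |

Write $|\nu|$ for the total mass. We observe a list of $\mathrm{Poisson}(|\nu|)$ independent draws from $\nu/|\nu|$. Let $f_\beta$ be the law of this list, averaged over $\nu$.

**Lemma 7.**
$$\chi^2(f_1\|f_0)\le\frac{e^5\kappa^2}{Bt}\left(\frac{\lambda^4}{\Gamma^2}+\lambda^6\right).$$

*Proof.* For a list $z=((x_1,y_1),\dots,(x_j,y_j))$,
$$f_1(z)-f_0(z)=\frac\kappa B\cdot\frac{e^{-\lambda}\lambda^j}{2^jj!}\,\Delta(z),$$
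where
$$\Delta(z)=\mathbb E\Bigl[\prod_i\bigl(|g(x_i)|+y_ig(x_i)\bigr)-\prod_i|g(x_i)|\Bigr].$$
Terms odd in $g$ have mean zero. In particular, $\Delta(z)=0$ for $j\le1$.

For $j=2$, (7) gives $|\Delta(z)|=\mathbf 1_{x_1=x_2}/(W\Gamma)$. On each of the $4W$ lists with $x_1=x_2$, the atom type ensures $f_0(z)\ge t/(8eBW)$. These lists contribute at most $e\kappa^2\lambda^4/(2Bt\Gamma^2)$ to $\chi^2$.

For $j\ge3$, let $a(z)=\mathbb E\prod_i|g(x_i)|$. Then $|\Delta(z)|\le2^ja(z)$, and the decoy type ensures $f_0(z)\ge t\,a(z)/(eB2^jj!)$. The sum of $a(z)$ over lists of length $j$ is $2^j$. These lists therefore contribute at most
$$\frac{e\kappa^2}{Bt}\cdot\frac{(4\lambda^2)^j}{j!}.$$
Since $\lambda\le1$, the sum over $j\ge3$ is at most $e^5\kappa^2\lambda^6/(Bt)$. ∎

### 3.3 Completing the proof

**The term $\sqrt k/\epsilon^2$.** This is Paninski's argument [Pan]. Let $k'=2\lfloor k/2\rfloor$ and let $q$ be uniform on $[k']$. For uniform $\sigma\in\{\pm1\}^{k'/2}$, let $p$ give masses $(1\pm\epsilon\sigma_i)/k'$ to the points $2i-1$ and $2i$. Then $p,q$ are far $(k+1)$-histograms. The law of $s$ samples from $p$, averaged over $\sigma$, satisfies, relative to $q^{\otimes s}$,
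$$1+\chi^2=\mathbb E_{\sigma,\sigma'}\Bigl(1+\frac{2\epsilon^2}{k'}\langle\sigma,\sigma'\rangle\Bigr)^s\le\cosh(2s\epsilon^2/k')^{k'/2}\le e^{s^2\epsilon^4/k'}.$$
So $\Omega(\sqrt k/\epsilon^2)$ samples are necessary.

**Parameters.** Write $M=M_\alpha$. We choose a small constant $c>0$ and then a large constant $C$. By the previous paragraph, we may assume $M\ge C\sqrt k/\epsilon^2$. This has two consequences:

* From $M\le k^{4/5}\epsilon^{-6/5}$ we get $(k\epsilon)^{3/10}\ge k^{3/10}\epsilon^{4/5}\ge C$, so $k\epsilon\ge C$.
* From $M^3\le k^2L^4/\epsilon^4\le kL^4M^2$ we get $M\le kL^4$.

Set
$$\kappa=\lfloor k/7\rfloor,\qquad t=\lfloor cM\rfloor,\qquad\lambda=12\epsilon t/\kappa,$$
and let $W$ be the largest power of two not exceeding $\sqrt{n/k}$. Both $\kappa$ and $t$ are as large as we wish when $C$ is large. For small $c$, we have $\lambda=O(c(k\epsilon)^{-1/5})\le1$. Since $L^4=O(\sqrt{n/k})$, small $c$ also gives
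$$B\le k(1/7+2cL^4)\le k\sqrt{n/k},$$
and hence $BW\le n$.

Use the first basis of Lemma 6 if $\alpha\le2/3$, and the second otherwise. Since $1+\log_2W=\Omega(L)$, in both cases $\Gamma^2=\Omega(L^{3\alpha})$.

**The hypotheses are indistinguishable.** Place $B$ independent blocks side by side in $[n]$, all under the same hypothesis $\beta$. Give any remaining points mass zero. By Lemma 7,
$$B\,\chi^2(f_1\|f_0)=O\left(\frac{t^3\epsilon^4}{k^2\Gamma^2}+\frac{t^5\epsilon^6}{k^4}\right)=O(c^3).$$
For small $c$, the laws of the full observation under the two hypotheses are thus within total variation distance $1/10$.

**A tester would distinguish them.** Let $P$ and $Q$ be the measures on $[n]$ carried by the labels $+1$ and $-1$, and let $p,q$ be their normalizations. With the Haar basis, these have at most $4B+1=O(k+M)$ constant pieces.

By Chebyshev's inequality, except with probability $O(1/\kappa+1/t)$, the number of blocks of each type is within a factor $2$ of its mean. On this event,
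$$|P|,|Q|\ge t/2,\qquad |P|+|Q|\le4t+2\kappa\lambda\le6t,$$
and the signal blocks have total mass at least $\kappa\lambda/2=6\epsilon t$.

If $\beta=0$, then $p=q$. If $\beta=1$, each signal block splits into two intervals, on each of which $P$ or $Q$ vanishes. Each such interval $I$ satisfies
$$|p(I)-q(I)|\ge\frac{P(I)+Q(I)}{6t}.$$
These intervals and the gaps between them partition $[n]$ into at most $6\kappa+1\le k$ intervals. Hence $p,q$ are far.

Given $P$ and $Q$, the observed points with label $+1$, in random order, are $\mathrm{Poisson}(|P|)$ independent samples from $p$. The same holds independently for the label $-1$ and $q$. Except with a further probability $O(1/t)$, there are at least $t/4$ points of each label.

A tester using at most $t/4$ samples from each distribution would therefore accept under the two hypotheses with probabilities differing by at least $1/3-O(1/\kappa+1/t)$. For large $C$ this exceeds $1/10$, a contradiction. So more than $t/4=\Omega(M)$ samples are needed, which proves Theorem 2. ∎
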